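# Loop homology of wonderful models and the failure of the Koszul conjectures

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a large class of building sets, we prove an exact formula relating the loop space homology of a De Concini–Procesi wonderful model to that of the complement of the blown-up subspaces. Its algebraic form holds for every matroid and every field. We use it to disprove Dotsenko's conjecture that the cohomology ring of a wonderful model is Koszul whenever it is quadratic. Even for flag nested set complexes, Koszulness can fail arbitrarily late, and it can fail in exactly any prescribed finite set of prime characteristics. The Koszul problem for wonderful models contains the Koszul problem for Orlik–Solomon algebras, and some wonderful fivefold with quadratic cohomology has a transcendental loop space Poincaré series. Finally, an explicit fourfold disproves the Coron–Ferroni–Li conjecture for flag building sets and for complete building sets.

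## 1. Introduction

Let $M$ be a simple matroid of rank at least $2$ on a set $E$, with lattice of flats $L$. Let $\mathcal G$ be a building set in $L$ containing $E$. We use building sets and nested sets as in Feichtner–Müller [FM]. Over a field $k$, the Feichtner–Yuzvinsky ring is
$$A=A(M,\mathcal G)=k[x_G:G\in\mathcal G]\Big/\Big(\prod_{G\in S}x_G\ \ (S\text{ not nested}),\ \ \sum_{G\ge a}x_G\ \ (a\text{ an atom})\Big).$$
Put
$$P_A(z,t)=\sum_{i,j}\dim\operatorname{Tor}^A_i(k,k)_j\,z^it^j .$$

If $M$ comes from an essential complex hyperplane arrangement in a vector space $V$, then $A$ is the cohomology ring of the projective wonderful model $Y\to\mathbb P(V)$ [DCP, FY]. The variety $Y$ is simply connected and formal [DGMS]. So for $k=\mathbb Q$,
$$P_{\Omega Y}(u):=\sum_n\dim H_n(\Omega Y;\mathbb Q)\,u^n=P_A(u^{-1},u^2).\tag{1}$$
This series determines the ranks of all homotopy groups of $Y$.

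Call $A$ *$m$-linear* if $\operatorname{Tor}^A_i(k,k)_j=0$ whenever $i\le m$ and $j\ne i$. Thus $2$-linear means quadratic, and $A$ is *Koszul* if it is $m$-linear for all $m$. In the Koszul case $1/P_A$ is the Hilbert series of $A$ evaluated at $-zt$, so the Betti numbers of $Y$ determine its rational homotopy groups.

### Previous results

Koszulness was proved:

- for $\overline{\mathcal M}_{0,n}$, answering a question of Manin, and for smooth projective toric varieties with flag fans, by Dotsenko [Do];
- for maximal building sets and augmented Chow rings, by Mastroeni and McCullough [MM];
- for supersolvable built lattices, by Coron [Co].

A building set is *flag* if its nested set complex is flag. In that case $A$ is quadratic. It is *complete* if $E$ has a total order such that, for each $G\in\mathcal G$, the closure of every nonempty initial segment of $G$ lies in $\mathcal G$. The results above led to two conjectures.

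**Dotsenko's conjecture** [Do, §5]. The ring $H^*(Y;\mathbb Z)$ is Koszul if and only if it is quadratic.

**The Coron–Ferroni–Li conjecture** ([CFL]; see also [Xi, §1]). The rings $A(M,\mathcal G)$ of flag building sets and of complete building sets are Koszul.

Since $H^*(Y;\mathbb Z)$ is torsion-free, Koszulness over $\mathbb Z$ implies Koszulness over every field.

### New results

Call $\mathcal G$ *saturated* if its members of rank at least $2$ form an upper set $U$ of $L$. The maximal building set is saturated. In the realizable case put
$$V_U=V\setminus\bigcup_{F\in U}F^\perp .$$
Every complement of an essential arrangement of subspaces of codimension at least $2$ has this form (Lemma 11).

In §3 we attach to $(M,U)$ a differential graded (dg) algebra $\mathcal C$. In the realizable case with $k=\mathbb Q$, it is the De Concini–Procesi rational model of $V_U$. For $F\in U$, write $A(F)=A(M|F,\mathcal G_{\le F})$, and let
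$$\pi_F(s)=\sum_{G\ge F}|\mu(F,G)|\,s^{\operatorname{rk}G-\operatorname{rk}F}$$
be the Poincaré polynomial of the contraction $M/F$.

**Theorem A.** *For every saturated building set and every field,*
$$\frac1{P_{\mathcal C}(z,t)}=\frac1{P_A(z,t)}+zt\sum_{F\in U}\frac{\pi_F(zt)}{P_{A(F)}(z,t)}.\tag{2}$$
*For each $m$, the ring $A$ is $m$-linear if and only if $\mathcal C$ is. In the realizable case, with $Y_F$ the wonderful model of $M|F$,*
$$\frac1{P_{\Omega V_U}(u)}=\frac1{P_{\Omega Y}(u)}+u\sum_{F\in U}\frac{\pi_F(u)}{P_{\Omega Y_F}(u)}.$$

Theorem A gives a topological criterion for Koszulness that includes the case of maximal building sets (Corollary 9). It also shows how far the conjectures are from being true.

Let $M_n$ be the uniform matroid of rank $n-1$ on $[n]$. It is realized by $n$ general hyperplanes in $\mathbb P^{n-2}$.

**Theorem B.** *Let $K$ be a flag simplicial complex with vertex set $[n]$ and $\dim K\le n-3$. Let $\mathcal G_K$ consist of the atoms of $M_n$ and the flats that are not faces of $K$. Then $\mathcal G_K$ is a flag building set, and*
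$$A(M_n,\mathcal G_K)\text{ is Koszul over }k\iff H^q(K;k)=0\text{ for all }q\ge2 .$$
*If the largest $q$ with $H^q(K;k)\neq0$ is at least $2$, then the ring is $(n-q-1)$-linear and not $(n-q)$-linear.*

Two special cases stand out.

- Let $K$ be the suspension of an $(n-2)$-cycle, with $n\ge6$. Over every field, the resolution of $k$ is linear for exactly $n-3$ steps.
- Let $K$ be a flag triangulation of a circle with a disc attached by a map of degree $N\ge1$. The ring is Koszul exactly when $N\neq0$ in $k$.

**Theorem C.** *For every central complex hyperplane arrangement $\mathcal N$ of rank $\rho\geq 1$, there is a wonderful model $Y$ of dimension $2\rho-1$ with quadratic cohomology such that*
$$H^*(Y;\mathbb Q)\text{ is Koszul}\iff\text{the rational Orlik–Solomon algebra of }\mathcal N\text{ is Koszul}.$$
*For a suitable $\mathcal N$ of rank $3$, the series $P_{\Omega Y}(u)$ is transcendental over $\mathbb Q(u)$.*

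No combinatorial characterization of Koszul Orlik–Solomon algebras is known, and supersolvability was recently shown not to be one [LLM]. The transcendence statement uses a computation of Roos [Ro], stated in §6.

The last example is small and is checked directly, without Theorem A.

**Theorem D.** *Let $\mathcal G$ consist of the atoms of $M_6$ and the flats*
$$12,\ 34,\ 56,\ 123,\ 125,\ 345,\ 1234,\ 1235,\ 1256,\ 3456,\ E .$$
*Then $\mathcal G$ is a building set that is both flag and complete. The ring $A(M_6,\mathcal G)$ is not Koszul over any field.*

## 2. Homological lemmas

A *dg algebra* here is a finite-dimensional bigraded $k$-algebra $C=\bigoplus_{i,j\ge0}C_{i,j}$ with a differential of bidegree $(-1,0)$. It is graded-commutative with respect to $i$, and its part with $j=0$ is $k$.

We call $i$ the *degree*, $j$ the *weight*, and $j-i$ the *excess*. A subscript $+$ denotes the part of positive weight. An ordinary graded algebra is placed in degree $0$. Modules are nonnegatively bigraded dg modules, finite-dimensional in each weight.

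For a module $N$, let $H_N(z,t)$ and $P^C_N(z,t)$ be the generating series of $H(N)$ and of $\operatorname{Tor}^C(N,k)=H(N\otimes^{\mathbf L}_Ck)$. Put $P_C=P^C_k$, and define *$m$-linear* and *Koszul* as before. The graded dual $\operatorname{Ext}_C(N,k)$ of $\operatorname{Tor}^C(N,k)$ is a module over $\operatorname{Ext}_C(k,k)$.

Filtering the bar complex by word length, and filtering $N$ by weight, gives the coefficientwise bounds
$$P_C\preceq\frac1{1-zH_{C_+}},\qquad P^C_N\preceq H_N\,P_C .\tag{3}$$

Call $C$ *positive* if $H(C_+)$ has excess at least $1$. By (3), $\operatorname{Ext}_C(k,k)$ then has excess at least $0$. All dg algebras in this section are positive.

Call a $C$-module $N$ *good* if $\operatorname{Ext}_C(N,k)$ is generated over $\operatorname{Ext}_C(k,k)$ by classes of excess $0$. The module $C$ is good. Goodness is preserved by shifts of bidegree $(p,p)$.

**Lemma 1.** *If $0\to N'\to N\to N''\to0$ is exact and $N'$, $N''$ are good, then $N$ is good and $P^C_N=P^C_{N'}+P^C_{N''}$.*

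*Proof.* The connecting map $\operatorname{Ext}_C(N',k)\to\operatorname{Ext}_C(N'',k)$ is $\operatorname{Ext}_C(k,k)$-linear and lowers excess by $1$. Its source is generated in excess $0$ and its target has excess at least $0$, so it vanishes. The long exact sequence is therefore a short exact sequence of $\operatorname{Ext}_C(k,k)$-modules. ∎

The next two lemmas adapt Levin's theory of large homomorphisms [Le]. Let $X\to k$ be the bar resolution over $C$.

**Lemma 2.** *If $C\to D$ is a map of dg algebras and $D$ is a good $C$-module, then $P_C=P_D\,P^C_D$.*

*Proof.* Consider the exact sequence
$$\operatorname{Ext}_C(k,k)\to\operatorname{Ext}_C(D,k)\to\operatorname{Ext}_C(D_+,k).$$
The last term has excess at least $1$ by (3). Hence the image of the first map contains the generators, and that map is onto.

Dually, the map of $D$-modules $N:=X\otimes_CD\to X\otimes_Ck$ is injective on homology. The ideal $D_+$ acts as zero on its target. Compose with a chain map that projects the target onto the image of $H(N)$. This gives a quasi-isomorphism of $D$-modules from $N$ to $H(N)$ with trivial action. Hence
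$$k\otimes_C^{\mathbf L}k\simeq N\otimes^{\mathbf L}_Dk\simeq H(N)\otimes(k\otimes_D^{\mathbf L}k).$$
Taking generating series proves the claim. ∎

**Lemma 3.** *Suppose that $C\to B$ has a section that is a map of dg algebras. Then $B$ is a good $C$-module and $P^C_B=P_C/P_B$. If $C$ is $m$-linear, so is $B$.*

*Proof.* Let $X'\to B$ be a semifree resolution over $C$. Since $C$ is graded-commutative,
$$N:=X\otimes_CB\longleftarrow X\otimes_CX'\longrightarrow k\otimes_CX'$$
are quasi-isomorphisms of $C$-modules. Restrict scalars along the section. This shows that $N$, with its natural $B$-action, is quasi-isomorphic to a module with trivial action.

Consequently $N\to N\otimes_B^{\mathbf L}k=X\otimes_Ck$ is injective on homology. So $\operatorname{Ext}_C(B,k)$ is a quotient of $\operatorname{Ext}_C(k,k)$, and Lemma 2 applies. The last claim holds because $\operatorname{Tor}^B(k,k)$ is a direct summand of $\operatorname{Tor}^C(k,k)$. ∎

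We also need a dg version of a standard change-of-rings criterion (compare [PP, Ch. 2]).

**Lemma 4.** *Let $C\to D$ be a map of dg algebras with mapping cone $Z$, and let $C$ be Koszul.*

1. *If $H(Z)$ has excess at most $1$ in all degrees less than $m$, then $D$ is $m$-linear.*
2. *If $H(Z)$ vanishes in weights less than $w$, then $\operatorname{Tor}^D_{i,w}(k,k)\cong H_{i-1,w}(Z)$ for $i<w$.*

*Proof.* Put $N=X\otimes_CD$. Then $N/N_+=k$ and $H(N_+)\cong\operatorname{Tor}^C(Z,k)$. There is an exact sequence
$$\operatorname{Tor}^C_{i,j}(k,k)\to\operatorname{Tor}^D_{i,j}(k,k)\to\operatorname{Tor}^D_{i-1,j}(N_+,k)\to\operatorname{Tor}^C_{i-1,j}(k,k).$$
For $j>i$ the outer terms vanish. Part 2 follows, because under its hypothesis $\operatorname{Tor}^D(N_+,k)$ and $H(Z)$ agree in weight $w$.

For part 1, let $i\le m$ and use induction on $j$. By (3), $P^D_{N_+}\preceq H_ZP_CP_D$. Consider a term of this product of bidegree $(i-1,j)$.

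- Its first factor has positive weight and excess at most $1$.
- Its second factor has excess $0$.
- Its third factor has weight less than $j$, so it has excess $0$ by induction.

Thus $j-(i-1)\le1$, that is, $j\le i$. ∎

## 3. The dg algebras

Call an upper set $U\subseteq L\setminus\{\hat0\}$ containing $E$ *admissible* if every flat outside $U$ is independent. Then $\mathcal G=U\cup\{\text{atoms}\}$ is a building set. Saturated building sets correspond to admissible sets without atoms. In this section $U$ may contain atoms and $M$ may have rank $1$, because we also need the case $U=L\setminus\{\hat0\}$ for contractions.

A member of $U$ is nested with another member of $\mathcal G$ exactly when the two are comparable. For a chain $G_1<\dots<G_l$ in $U$, put $G_0=\hat0$ and $d_i=\operatorname{rk}G_i-\operatorname{rk}G_{i-1}$. Put
$$h_G=\sum_{H\ge G}x_H .$$
Up to sign, these are the simplicial generators of [Yu, BES, PaP]. The $h_G$ with $G\in U$ generate $A$.

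We use two consequences of the integral Gröbner basis of [FY]:

- **(FY1)** The monomials $x_{G_1}^{m_1}\cdots x_{G_l}^{m_l}$, for chains in $U$ and $1\le m_i<d_i$, form a basis of $A$.
- **(FY2)** $h_G^{\operatorname{rk}G}=0$.

Let $A[F,G]$ be the ring of the interval $[F,G]$ with its maximal building set, where $A[F,F]=k$. For a chain $S$ in $U$, let $A_S$ be the quotient of $A$ by the $x_G$ with $G$ incomparable to some member of $S$. For $F\in U$,
$$A_{\{F\}}\cong A(F)\otimes A[F,E].\tag{4}$$

To see this, note that a set of flats comparable with $F$ is nested exactly when its part below $F$ is nested and its part above $F$ is a chain. The linear relations become $\sum_{a\le G<F}x_G+h_F$ for $a\le F$, and $\sum_{G\ge a\vee F}x_G$ for $a\not\le F$. Taking $h_F$ as the top variable of $A(F)$ gives (4). For $G\le F$, it matches $h_G$ with $h_G\in A(F)$.

Iterating (4) for $S=\{F_1<\dots<F_s\}$ gives
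$$A_S\cong A(F_1)\otimes A[F_1,F_2]\otimes\dots\otimes A[F_s,E].\tag{5}$$

For an upper set $W\subseteq U$, define
$$C^W=A\otimes\Lambda(\varepsilon_F:F\in W)\big/(\varepsilon_Fx_G,\ \varepsilon_F\varepsilon_G:\ F,G\text{ incomparable}),\qquad d\varepsilon_F=x_F .$$
Here $x_G$ has bidegree $(0,1)$, $\varepsilon_F$ has bidegree $(1,1)$, and $d$ vanishes on $A$. As a vector space,
$$C^W=\bigoplus_{S\text{ a chain in }W}\varepsilon_SA_S .\tag{6}$$
We have $C^\varnothing=A$, and we set $\mathcal C=\mathcal C(M,U)=C^U$.

In the realizable case, the divisors of $Y$ indexed by $U\setminus\{E\}$ have complement $\mathbb P(V_U)$, and their intersections have cohomology $A_S$. Omitting $\varepsilon_E$ gives Morgan's model [Mo] of $\mathbb P(V_U)$. The class $x_E$ is the Euler class of $V_U\to\mathbb P(V_U)$. So for $k=\mathbb Q$, the algebra $\mathcal C$ is a rational model of $V_U$, with bidegree $(i,j)$ in cohomological degree $2j-i$ [DCP, §5]. Matroid versions of this model appear in [BDF, PaP].

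The next two statements are essentially due to Yuzvinsky [Yu]. We give proofs that work for every matroid and every field.

Put $\eta_G=\sum_{H\ge G}\varepsilon_H$, so that $d\eta_G=h_G$. A *standard monomial* is a product over a chain $G_1<\dots<G_l$ in $U$ whose factor at $G_i$ is
$$h_{G_i}^m\ \ (1\le m<d_i)\qquad\text{or}\qquad\eta_{G_i}h_{G_i}^m\ \ (0\le m<d_i).$$

**Lemma 5.** *The standard monomials form a basis of $\mathcal C$. The algebra $\mathcal C$ is the quotient of $k[h_G]\otimes\Lambda(\eta_G)$, $G\in U$, by the following relations, in which each of $u,v$ stands for $h$ or $\eta$:*
$$(u_F-u_{F\vee G})(v_G-v_{F\vee G})=0,\tag{R1}$$
$$h_G^{\operatorname{rk}G}=0,\qquad(u_F-u_G)\,h_G^{\operatorname{rk}G-\operatorname{rk}F}=0\quad(F<G).\tag{R2}$$
*The relations involving only $h$ present $A$.*

*Proof.* The first factor of (R1) is a sum over flats above $F$ and not above $G$. The second is a sum over flats above $G$ and not above $F$. Such flats are incomparable, so (R1) holds.

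In (R2), $u_F-u_G$ is a sum of terms $x_H$ or $\varepsilon_H$ with $H\ge F$ and $H\not\ge G$. In $A_{\{H\}}$ we have $h_G=h_{G\vee H}\in A[H,E]$. By submodularity,
$$\operatorname{rk}(G\vee H)-\operatorname{rk}H\le\operatorname{rk}G-\operatorname{rk}F .$$
So (R2) follows from (FY2).

If a monomial has two incomparable indices, (R1) rewrites it using monomials whose indices have a larger sum of ranks. Suppose instead that it is supported on a chain and that $h_{G_i}$ has exponent at least $d_i$. Then (R2) kills it if $i=1$, and replaces an index $G_{i-1}$ by $G_i$ if $i>1$. These steps preserve the weight, so the process terminates. Hence the standard monomials span the algebra defined by (R1) and (R2).

By (5), (6) and (FY1), their number is $\dim\mathcal C$. This proves the first two claims. The same argument without $\eta$ proves the last. ∎

**Proposition 6.** *For $j>0$,*
$$H_{i,j}(\mathcal C)\cong\bigoplus_{F\in U,\ \operatorname{rk}F=j}\widetilde H_{i-2}(U_{<F};k),$$
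*where the homology of a poset is that of its order complex and $\widetilde H_{-1}(\varnothing)=k$.*

*Proof.* The differential of a standard monomial is a signed sum of terms, each obtained by replacing one factor $\eta_{G_i}h_{G_i}^m$ by $h_{G_i}^{m+1}$.

If $m+1<d_i$, the result is standard with the same chain. Let $m+1=d_i$. If $i=1$, the result is zero. If $i>1$, then (R2) changes every index $G_{i-1}$ to $G_i$, which gives a standard monomial on a shorter chain.

Filter $\mathcal C$ by the length of the chain. The graded piece belonging to a chain $T=(G_1<\dots<G_l)$ is a tensor product of complexes with bases
$$\eta,\ \eta h,\dots,\eta h^{d_i-1},\ h,\dots,h^{d_i-1}.$$
Its homology is spanned by
$$\varphi(T)=\prod_{i=1}^l\eta_{G_i}h_{G_i}^{d_i-1},$$
which has bidegree $(l,\operatorname{rk}G_l)$. The description of $d$ above gives
$$d\varphi(T)=\sum_{i=1}^{l-1}(-1)^i\varphi(T\setminus G_i).$$
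So the $\varphi(T)$ span a quasi-isomorphic subcomplex $\Phi\subseteq\mathcal C$. The chains with top $F$ span the augmented chain complex of $U_{<F}$, shifted by $2$. ∎

We record two special cases. The second uses Folkman's theorem [Fo]: the open interval $(\hat0,F)$ has homology only in dimension $\operatorname{rk}F-2$, where it has rank $|\mu(\hat0,F)|$.

**Corollary 7.**

1. *If $U$ contains no atom, then $\mathcal C$ is positive.*
2. *If $U=L\setminus\{\hat0\}$, then $H(\mathcal C)$ has excess $0$ and $\dim H_{p,p}(\mathcal C)=\sum_{\operatorname{rk}F=p}|\mu(\hat0,F)|$.*

For $F\in U$, put $\mathcal C(F)=\mathcal C(M|F,U_{\le F})$.

**Lemma 8.** *$A(F)$ is a retract of $A$, and $\mathcal C(F)$ is a retract of $\mathcal C$.*

*Proof.* The inclusions send each $h_G$ and $\eta_G$ to the generator of the same name. The retractions fix the generators with $G\le F$ and kill the others. Both respect (R1), (R2) and $d$. ∎

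## 4. Proof of Theorem A

From now on $U$ contains no atom. We pass from $A=C^\varnothing$ to $\mathcal C=C^U$ one flat at a time.

Let $W\subseteq U$ be an upper set and let $F$ be minimal in $W$. Put $C=C^{W\setminus F}$ and $D=C^W$. Every flat above $F$ lies in $W$, and no flat strictly below $F$ does. By (4) and (6),
$$D/C\cong\varepsilon_F\cdot Q,\qquad Q=C/(x_G,\varepsilon_G:\ G\text{ incomparable with }F)\cong A(F)\otimes O .\tag{7}$$
Here $O$ is the dg algebra of the lattice $[F,E]$ with upper set $(F,E]$, and $O=k$ if $F=E$. By Corollary 7, $H(O)$ has excess $0$ and $H_O=\pi_F(zt)$.

**Positivity.** By (7), $H(D/C)$ has excess at least $0$. The exact sequence
$$H_{i+1,j}(D/C)\to H_{i,j}(C)\to H_{i,j}(D)$$
shows that $C$ is positive if $D$ is. Since $C^U$ is positive, every $C^W$ is positive.

**One step.** The composite $C\to Q\to A(F)$, whose second map kills $O_+$, has the section $A(F)\to A\subseteq C$ of Lemma 8. By Lemma 3, $A(F)$ is a good $C$-module and $P^C_{A(F)}=P_C/P_{A(F)}$.

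Filter $Q$ by the weight in the factor $O$. The algebra $C$ acts on the graded pieces through $A(F)$. The piece of weight $p$ is quasi-isomorphic to a sum of $\dim H_{p,p}(O)$ copies of $A(F)$, shifted by $(p,p)$.

By Lemma 1, $D$ is therefore a good $C$-module, and
$$P^C_D=1+zt\,\pi_F(zt)\,\frac{P_C}{P_{A(F)}}.$$
Lemma 2 gives $P^C_D=P_C/P_D$. Dividing by $P_C$, we obtain
$$\frac1{P_D}=\frac1{P_C}+\frac{zt\,\pi_F(zt)}{P_{A(F)}}.$$
Summing along a maximal chain of upper sets from $\varnothing$ to $U$ proves (2).

**Linearity.** Let $R_m\subset\mathbb Z[[z,t]]$ be the subring of series congruent modulo $z^{m+1}$ to a series in $zt$. It contains the inverses of its elements with constant term $1$. A dg algebra is $m$-linear exactly when its Poincaré series lies in $R_m$.

If $A$ is $m$-linear, so is every $A(F)$, by Lemmas 3 and 8. Then (2) shows that $\mathcal C$ is $m$-linear.

Conversely, if $\mathcal C$ is $m$-linear, so is every $\mathcal C(F)$. By induction on the rank, $A(F)$ is $m$-linear for $F\ne E$. Now rewrite (2) as
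$$\frac{1+zt}{P_A}=\frac1{P_{\mathcal C}}-zt\sum_{F\in U\setminus\{E\}}\frac{\pi_F(zt)}{P_{A(F)}}.\tag{8}$$
It follows that $P_A\in R_m$.

**Loop spaces.** The space $V_U$ is simply connected and has rational model $\mathcal C$. By the Eilenberg–Moore theorem, $P_{\Omega V_U}(u)=P_{\mathcal C}(u^{-1},u^2)$. Substitute into (2) and use (1). ∎

**Corollary 9.** *Let $\mathcal G$ be saturated.*

1. *$A$ is quadratic if and only if every minimal member of $U$ has rank $2$.*
2. *If $\widetilde H_i(U_{<F};k)=0$ for all $F\in U$ and all $i<\operatorname{rk}F-3$, then $A$ is Koszul.*

*Proof.* By Proposition 6, $H_0(\mathcal C_+)=0$, and $H_1(\mathcal C_+)$ has one generator of weight $\operatorname{rk}F$ for each minimal $F\in U$. The bar complex gives $\operatorname{Tor}_1^{\mathcal C}(k,k)=0$ and $\operatorname{Tor}_2^{\mathcal C}(k,k)=H_1(\mathcal C_+)$. With Theorem A, this proves part 1.

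In part 2, $H(\mathcal C_+)$ has excess exactly $1$. So $\mathcal C$ is Koszul by (3), and Theorem A applies. ∎

For the maximal building set, $U_{<F}$ is a rank-selected subposet of a geometric lattice. It is Cohen–Macaulay of dimension $\operatorname{rk}F-3$ [Bj]. So part 2 recovers the Koszulness of matroid Chow rings [MM].

## 5. Proof of Theorem B

Let $U$ be the set of flats of $M_n$ that are not faces of $K$. Let $U'$ be the set of all nonfaces of $K$, viewed as flats of the Boolean matroid $B_n$ on $[n]$. Both are admissible and contain no atoms.

Both building sets are flag. Indeed, take an antichain of size at least $2$ whose join is in the building set. If it contains a non-atom, that member is not nested with any other member. Otherwise it is a nonface of $K$, and so it contains a non-edge.

We use the following known toric case (compare [Do, §5]).

**Lemma 10.** *For a flag building set in a Boolean lattice, the ring $A$ is Koszul over every field.*

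*Proof.* Let the rank be $r$. By [FM], the nested set complex is homeomorphic to the order complex of $L\setminus\{\hat 0\}$, which is an $(r-1)$-ball. Its face ring is therefore Cohen–Macaulay of dimension $r$. It is Koszul because its relations are quadratic monomials.

The $r$ linear relations have a finite-dimensional quotient, so they form a regular sequence. A quotient of a Koszul algebra by a regular sequence of linear forms is Koszul [PP, Ch. 2]. ∎

By Lemma 10 and Theorem A, $\mathcal C'=\mathcal C(B_n,U')$ is Koszul. Let $\mathcal C=\mathcal C(M_n,U)$, and let $\overline G$ denote closure in $M_n$. Closure preserves joins and does not increase rank differences. By Lemma 5, the rules $h_G\mapsto h_{\overline G}$ and $\eta_G\mapsto\eta_{\overline G}$ define a map of dg algebras $\mathcal C'\to\mathcal C$.

We compute the homology of its cone $Z$, using the subcomplexes $\Phi'$ and $\Phi$ from the proof of Proposition 6. Let $\Delta=U'_{<[n]}$ be the poset of proper nonfaces. Alexander duality gives
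$$\widetilde H_s(\Delta;k)\cong\widetilde H^{n-3-s}(K;k).$$

- **Weights at most $n-2$.** The map takes $\Phi'$ isomorphically onto $\Phi$, so $Z$ is acyclic.
- **Weight $n-1$.** The map $\Phi'\to\Phi$ is the sum of the inclusions of augmented chain complexes
$$\bigoplus_{v\in[n]}\widetilde C_{*-2}(U'_{<[n]\setminus v})\longrightarrow\widetilde C_{*-2}(U_{<E}).$$
 The order complex of $\Delta$ is obtained from that of $U_{<E}$ by coning off exactly these $n$ subcomplexes. Hence $H_{i,n-1}(Z)\cong\widetilde H_{i-2}(\Delta)\cong\widetilde H^{n-1-i}(K)$.
- **Weight $n$.** Here $\mathcal C$ is acyclic. So $H_{i,n}(Z)\cong H_{i-1,n}(\mathcal C')\cong\widetilde H_{i-3}(\Delta)\cong\widetilde H^{n-i}(K)$.
- **Weights greater than $n$.** Both algebras are acyclic.

Thus $H(Z)$ consists of two copies of each $\widetilde H^q(K;k)$. They lie in bidegrees $(n-1-q,\,n-1)$ and $(n-q,\,n)$, both of excess $q$.

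If $H^q(K;k)=0$ for all $q\ge2$, then $\mathcal C$ is Koszul by Lemma 4(1).

Otherwise, let $q\ge2$ be maximal with $H^q(K;k)\ne0$. By Lemma 4(1), $\mathcal C$ is $(n-1-q)$-linear. By Lemma 4(2),
$$\operatorname{Tor}^{\mathcal C}_{n-q,\,n-1}(k,k)\cong H^q(K;k)\ne0,$$
so $\mathcal C$ is not $(n-q)$-linear. Theorem A transfers these statements to $A(M_n,\mathcal G_K)$. ∎

## 6. Proof of Theorem C

**Lemma 11.** *Let $W_1,\dots,W_m$ be subspaces of dimension at least $2$ that span $V^*$. Let $M$ be the matroid of the union of generic bases of the $W_i$. Then the flats whose span contains some $W_i$ form an admissible set $U$ without atoms, and $V_U=V\setminus\bigcup_iW_i^\perp$.*

*Proof.* Only admissibility needs proof. By Rado's theorem, generic vectors $v_j\in W_{i(j)}$, $j\in J$, are independent if and only if
$$\dim\sum_{j\in J'}W_{i(j)}\ge|J'|\quad\text{for all }J'\subseteq J.$$
For a circuit $J$, the inequality must fail for $J'=J$. Since the circuit spans a space of dimension $|J|-1$, it spans $\sum_{j\in J}W_{i(j)}$. Hence every dependent flat lies in $U$. ∎

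Let $\mathcal N$ be defined by linear forms $\alpha_1,\dots,\alpha_m$ that span $(\mathbb C^\rho)^*$. Apply Lemma 11 to $V=\mathbb C^\rho\oplus\mathbb C^\rho$ and the planes
$$W_i=\langle(\alpha_i,0),\,(0,\alpha_i)\rangle .$$
The resulting wonderful model $Y$ has dimension $2\rho-1$. Its cohomology is quadratic by Corollary 9.

Let $k=\mathbb Q$. The ring $H^*(V_U;\mathbb Q)$ is the Orlik–Solomon algebra $OS(\mathcal N)$ with its generators placed in degree $3$ [CCX].

**The bidegrees of $H(\mathcal C)$.** For $G\in U$, let $G^\circ\le G$ be the flat spanned by the $W_i$ contained in the span of $G$.

If $F^\circ<F$, the inequalities $G\ge G^\circ\le F^\circ$ contract $U_{<F}$. If $F^\circ=F$, the map $G\mapsto G^\circ$ retracts $U_{<F}$ onto the proper part of a geometric lattice of rank $\frac12\operatorname{rk}F$. By Proposition 6 and Folkman's theorem, $H(\mathcal C)$ lies in bidegrees $(p,2p)$. Hence $H(\mathcal C)\cong OS(\mathcal N)$, with $OS^p$ in bidegree $(p,2p)$.

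**Formality.** Let $\mathcal B\subseteq\mathcal C$ consist of all elements in bidegrees with $2i-j\ge2$ and the cycles in bidegrees with $2i-j\in\{0,1\}$. This is a dg subalgebra. The inclusion $\mathcal B\to\mathcal C$ is a quasi-isomorphism. So is the algebra map $\mathcal B\to H(\mathcal C)$ that kills the bidegrees with $2i>j$ and sends each remaining cycle to its class. Therefore
$$P_{\mathcal C}(z,t)=P_{OS(\mathcal N)}(z,\,zt^2),\tag{9}$$
where $P_{OS}(x,y)=\sum\dim\operatorname{Tor}_s^{OS}(\mathbb Q,\mathbb Q)_p\,x^sy^p$.

The series (9) is a series in $zt$ exactly when $OS(\mathcal N)$ is Koszul. Theorem A now gives the first assertion.

The same argument gives (9) for each $\mathcal C(F)$, with $\mathcal N$ replaced by the subarrangement $\mathcal N_F=\{\alpha_i:W_i\subseteq\operatorname{span}F\}$.

**Transcendence.** Let $\mathcal N$ be defined by
$$xyz(y-x)(z-x)(z+y)(z-2x+y)(z-x+2y).$$
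We quote the following from Roos [Ro, Theorem 4.1 and Löfwall's formula (2.17)]. The algebra $OS(\mathcal N)$ is $R\otimes\Lambda(e)$, where $R$ has Hilbert series $R(s)=1+7s+14s^2$, and
$$\frac1{P_R(x,y)}=\Big(1+\frac1x\Big)\theta(xy)-\frac{R(-xy)}x,\qquad\theta(s)=\frac{(1-2s)^7}{(1-s)^7}\prod_{n\ge3}(1-s^n).$$

For $F\ne E$, the arrangement $\mathcal N_F$ has rank at most $2$. Its Orlik–Solomon algebra is the tensor product of $\Lambda(e)$ and an algebra whose augmentation ideal has square zero, so it is Koszul. Hence $A(F)$ is Koszul and $1/P_{A(F)}$ is a polynomial in $zt$.

By (1), (8) and (9), there is a polynomial $f\in\mathbb Z[u]$ with
$$\frac{1+u}{P_{\Omega Y}(u)}=(1-u^2)(1+u)\,\theta(u^2)+f(u).$$
The product $\prod_n(1-s^n)$ has the unit circle as a natural boundary. So $\theta$ is transcendental, and hence so is $P_{\Omega Y}$. ∎

## 7. Proof of Theorem D

The proper flats of $M_6$ are the sets of size at most $4$. Any two intersecting members of $\mathcal G$ have their join in $\mathcal G$, so $\mathcal G$ is a building set. It is complete for the order $1<\dots<6$.

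**Flagness.** Take an antichain of at least two pairwise nested members. They are pairwise disjoint. Suppose that their union $Z$ has closure in $\mathcal G$. Then $Z\supseteq12$, or $Z\supseteq34$, or $Z=56$. The last case is impossible because $5$ and $6$ are not nested.

Suppose that $Z\supseteq12$. Then one member contains $12$. It has size at most $3$, because a flat of size $4$ is nested with no disjoint flat. The disjoint members nested with $12$ are $4$ and $6$. For $123$ the only one is $6$, and for $125$ it is $4$. So $Z$ is one of $124$, $126$, $1246$, $1236$, $1245$. None of these lies in $\mathcal G$.

Suppose that $Z\supseteq34$ and $Z\not\supseteq12$. Then $Z$ is one of $34$, $345$, $3456$, $13456$, $23456$, and one member is $34$, $345$ or $3456$. But $34$ is not nested with $5$ or $56$, the flat $345$ is not nested with $6$, and $3456$ is not nested with $1$ or $2$. This is again a contradiction. So $\mathcal G$ is flag.

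**A presentation.** For a non-nested pair $F,G\in\mathcal G$ with join $J$, expand $(h_F-h_J)(h_G-h_J)$ in the variables $x$. The result is $x_Fx_G$ plus monomials of non-nested pairs with a larger sum of ranks. These products therefore generate the ideal of nonfaces.

The linear relations say that $h_a=0$ for every atom $a$. So $A$ is the quotient of $k[h_G:G\in\mathcal G,\ \operatorname{rk}G\ge2]$ by the following quadrics, whose indices are non-atoms of $\mathcal G$:

1. $h_{12}^2$, $h_{34}^2$ and $h_{56}^2$;
2. $h_J(h_J-h_F)$, for $F<J$ with $\operatorname{rk}J=\operatorname{rk}F+1$;
3. $(h_J-h_F)(h_J-h_G)$, for incomparable $F,G$ with join $J$.

For a commutative Koszul algebra, every syzygy of total degree $4$ on the defining quadrics is a combination of syzygies of total degree $3$ and Koszul syzygies [ACI]. We show that this fails here.

For a syzygy $\sigma$, let $c(\sigma)$ be the coefficient of the quadric $h_{12}^2$. Let $\psi$ be the ring map to $k[u,v]$ sending $h_{56}$ to $v$ and every other variable to $u$. No member of rank $3$ contains $56$, so $\psi$ kills all quadrics of types 2 and 3. Hence
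$$\psi(c(\sigma))\in\langle u^2,v^2\rangle\quad\text{for every Koszul syzygy }\sigma.\tag{10}$$

**Claim.** *If $\sigma$ has total degree $3$, then $\psi(c(\sigma))=0$.*

Write $c(\sigma)=\sum c_Gh_G$. It suffices to show that $c_{56}=0$ and $\sum c_G=0$.

Let $\psi'$ send $h_{56}$ to $v$, send $h_{12}$, $h_{125}$ and $h_{1256}$ to $u$, and kill the other variables. It kills every listed quadric except $h_{12}^2$ and $h_{56}^2$, which map to $u^2$ and $v^2$. These have no linear syzygy. So $\psi'(c(\sigma))=0$, and in particular $c_{56}=0$.

Next define a linear functional $\lambda$ on cubic forms. Put $\lambda(h_Fh_Gh_H)=1$ if the monomial is divisible by $h_{12}^2$ or if $F\vee G\vee H\in\{123,125\}$. Put $\lambda=0$ on all other monomials. For every $H$,
$$\lambda(h_Hh_{12}^2)=1,\qquad\lambda(h_Hh_{34}^2)=\lambda(h_Hh_{56}^2)=0 .$$

Let $q$ have type 2 or 3. We check that $\lambda(h_Hq)=0$. All monomials of $q$ have join $J$, and its coefficients sum to $0$. This settles the case $J\vee H\in\{123,125\}$.

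In the remaining case, only monomials divisible by $h_{12}^2$ contribute. So we may assume $H=12$ and, by symmetry, $F=12$. Type 2 would force $J\in\{123,125\}$, which is the case already treated. In type 3, the terms $-h_{12}^2h_J$ and $h_{12}^2h_G$ cancel under $\lambda$.

Applying $\lambda$ to the syzygy gives $\sum c_G=0$. This proves the claim.

**A syzygy that is not generated.** Let $I_0$ be the ideal generated by the quadrics of types 2 and 3, and put $y=h_E(h_E-h_{56})$. Modulo $I_0$ we have $h_E^2\equiv h_Eh_{1256}$. Therefore
$$y\,(h_E-h_{12})\equiv h_E(h_{1256}-h_{56})(h_{1256}-h_{12})\equiv0 .$$
Using $3456$ in the same way gives $y\,(h_E-h_{34})\equiv0$. Hence $yh_{12}^2-yh_{34}^2\in I_0$.

This yields a syzygy $\sigma$ of total degree $4$ with $c(\sigma)=y$. We have
$$\psi(c(\sigma))=u^2-uv\notin\langle u^2,v^2\rangle .$$
By (10) and the claim, $\sigma$ is not a combination of syzygies of total degree $3$ and Koszul syzygies. So $A$ is not Koszul over any field. ∎
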